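\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Open vortex sheets as limits of steady vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rotating vortex segment is the flat limit of the Kirchhoff ellipses. We show that this is a general fact for the planar Euler equations. Consider a nondegenerate rotating or translating configuration of point vortices and analytic open vortex sheets, whose strengths vanish like a square root at the endpoints. We prove that it is the limit of vortex patch solutions with the same motion, with one thin patch for each sheet. The vorticity of the patches has to avoid a resonant set of density zero. Nondegeneracy holds for every positive collinear configuration, and for every translating configuration with a single point vortex. In contrast, the Prandtl--Munk sheet is not a limit of translating patches with bounded support and bounded total vorticity.
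\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two streams that slide past each other at high Reynolds number are separated by a thin layer of intense vorticity. Such layers are shed by wings and plates, and they also appear when a vortex is stretched by its neighbours. It is customary to neglect the thickness and to replace the layer by a curve carrying the vorticity, called a vortex sheet, see \cite{Batchelor}. One then has to decide which motions of a sheet correspond to motions of actual layers. This is delicate, because the Kelvin--Helmholtz instability makes the evolution of a sheet ill--posed.

We study this question for solutions of the Euler equations that keep their shape. Identifying $\R^2$ with $\C$, the equations read
\begin{equation}\label{Euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=i\nabla(N*\omega),\qquad N(x)=\frac1{2\pi}\ln|x|.
\end{equation}
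A \emph{relative equilibrium} is a solution that is stationary in a frame moving with velocity $i\Omega x+U$. It is \emph{rotating} if $\Omega\neq0=U$, and \emph{translating} if $\Omega=0\neq U$. We associate to it the functions
\begin{equation}\label{PsiW}
\Psi=N*\omega-\frac\Omega2|x|^2+\Im(\overline Ux),\qquad
W_\omega=2\pi\overline{\nabla\Psi}=\mathcal C[\omega]-\kappa\overline x-V,
\end{equation}
where
$$
\mathcal C[\omega](x)=\int\frac{d\omega(y)}{x-y},\qquad \kappa=2\pi\Omega,\qquad V=2\pi i\overline U.
$$

A sum of vortex patches $\sum\lambda_j\mathbf 1_{D_j}$ is a relative equilibrium when $\Psi$ is constant on every boundary curve. The classical examples are the Kirchhoff ellipses \cite{Kirchhoff}, from which further branches bifurcate \cite{CCG,HM-Kirchhoff}. The relation between patches and point vortices is well understood. After the works of Turkington \cite{Turkington} on polygons and of Hmidi and Mateu \cite{HM-pairs} on pairs, Hassainia and Wheeler \cite{HW} desingularized general nondegenerate equilibria of point vortices into small, nearly round patches. Radu and Stevenson \cite{RS} have in turn approximated nondegenerate rotating patches by smooth solutions.

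For sheets with endpoints, the basic equilibrium is the rotating segment $[-1,1]$ with strength $2\Omega\sqrt{1-x^2}$. O'Neil computed other equilibria in \cite{ONeil09}, and found exact rotating and translating families made of open sheets and point vortices in \cite{ONeil-rot,ONeil-dip}. Protas and Sakajo \cite{PS} constructed rotating stars of segments. We refer to \cite{CQZ,GPSY2} for closed sheets, and to \cite{GPSY1} for rigidity results.

Much less is known about the passage from sheets to layers. The theorems of Benedetto and Pulvirenti \cite{BP}, Caflisch, Lombardo and Sammartino \cite{CLS}, and Enciso, Fern\'andez and Meyer \cite{EFM} concern the initial value problem, for short times and for sheets without endpoints. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY1} thicken steady sheets, but the resulting layers are only approximately steady. On the other hand, the rotating segment is the limit of flat Kirchhoff ellipses \cite{Batchelor}. Protas, Llewellyn Smith and Sakajo \cite{PLS} studied this limit, and asked whether the translating Prandtl--Munk sheet is also a limit of patch equilibria. To our knowledge, the segment is the only open sheet that has been thickened into an exact relative equilibrium.

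The purpose of this work is to solve this problem for general open sheets. Let $1\le m\le M$ and
\begin{equation}\label{mu}
\mu=\sum_{j\le m}\gamma_j\,ds|_{S_j}+\sum_{m<j\le M}\Gamma_j\delta_{p_j},\qquad \Gamma_j:=\int_{S_j}\gamma_j\,ds\quad\text{for } j\le m,
\end{equation}
where $s$ is the arclength. We make the following hypotheses.
\begin{enumerate}
\item[(H1)] The $S_j$ are simple regular arcs of length $l_j$, analytic up to their endpoints. The arcs and the points are pairwise disjoint, and all the $\Gamma_j$ are nonzero. The function $\gamma_j(s)/\sqrt{s(l_j-s)}$ is analytic and has no zeros on $[0,l_j]$.
\item[(H2)] $\mu$ is a rotating or translating equilibrium, that is, $W_\mu=0$ on $\supp\mu$.
\end{enumerate}
On the support, $\mathcal C[\mu](x)$ always means the principal value of the integral over $y\ne x$. Let $\mathcal O$ be the space of functions $\xi:\supp\mu\to\C$ that are analytic on each closed arc. If the vorticity is displaced by $\xi$, the first variation of $W_\mu$ is
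\begin{equation}\label{L}
L\xi(x)=-\pv\int_{y\neq x}\frac{\xi(x)-\xi(y)}{(x-y)^2}\,d\mu(y)-\kappa\overline{\xi(x)}.
\end{equation}
The kernel of $L$ contains the space $\mathcal S$ of infinitesimal symmetries. This is $\R\, ix$ in the rotating case, and the space of constants in the translating case.
\begin{enumerate}
\item[(H3)] $\mu$ is nondegenerate: the kernel of $L$ in $\mathcal O$ is $\mathcal S$.
\end{enumerate}

The Implicit Function Theorem, which handles point vortices, does not apply here. A layer of width $d$ carries Rayleigh's neutral wave \cite{Rayleigh}, of wavenumber $x_0/d$, where $x_0=1.278\ldots$ is the root of $x=1+e^{-x}$. Hence eigenvalues of the linearized operator keep crossing zero as the layer becomes thin. Moreover, the width varies along the sheet and vanishes at the tips.

We proceed as follows. Each thin patch is written as the conformal image of a flat ellipse. In these coordinates the boundary equation is analytic in the thickness, tips included, and it can be solved to any order. The linearized operator becomes a Fourier multiplier, up to a compact term and a small remainder. The leading part of the remainder has the size of the gaps between resonant eigenvalues. However, it is odd, so it does not couple the resonant modes with each other. This gives a polynomial bound for the inverse, and a contraction argument ends the proof. The use of accurate approximations together with a gap condition comes from the study of concentration on curves in semilinear equations \cite{MM,dPKW}. Around the point vortices we use the scaling of \cite{HM-pairs}. Our main result is the following.

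\begin{theo}\label{Th-main}
Let $\mu$ satisfy (H1)--(H3), and set $\alpha_j=\frac{x_0}{\pi}\int_{S_j}\frac{ds}{|\gamma_j|}$ for $j\le m$. There exist $\beta_1,\dots,\beta_m\in\R$ and $\lambda_0>0$ with the following property. If $\lambda\geq\lambda_0$ and
\begin{equation}\label{gap}
\dist(\alpha_j\lambda+\beta_j,\Z)\ge\lambda^{-1/4},\qquad j=1,\dots,m,
\end{equation}
then there are simply--connected $C^1$ domains $D_1,\dots,D_M$, with disjoint closures and areas $|\Gamma_j|/\lambda$, such that
$$
\omega_\lambda=\lambda\sum_{j=1}^M\sign(\Gamma_j)\mathbf 1_{D_j}
$$
is a relative equilibrium of \eqref{Euler} with the same $\Omega$ and $U$ as $\mu$. The Hausdorff distance from $D_j$ to $S_j$ is $O(\lambda^{-1})$ for $j\le m$, and that from $D_j$ to $p_j$ is $O(\lambda^{-1/2})$ for $j>m$. Moreover, $\omega_\lambda\rightharpoonup\mu$ as $\lambda\to\infty$.
\end{theo}

The values of $\lambda\le R$ excluded by \eqref{gap} have measure $O(R^{3/4})$. In two natural classes we show that (H3) always holds.

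\begin{cor}\label{Cor-main}
The conclusion of Theorem \ref{Th-main} holds under (H1)--(H2) alone if
\begin{enumerate}
\item $\mu$ is rotating, positive and supported on a line, or
\item $\mu$ is translating and has exactly one point vortex.
\end{enumerate}
In particular, for every $m\geq2$ there are rotating patches $\mathbf 1_D$ made of $m$ thin needles alternating with $m-1$ nearly round components. There are also translating pairs of patches, with opposite vorticities and equal areas, in which one patch is nearly round and the other is a thin crescent.
\end{cor}

Some condition at the endpoints is needed. The strength of the Prandtl--Munk sheet blows up at its tips, and Proposition \ref{Prop-PM} answers the question of \cite{PLS} in the negative, under natural bounds on the approximating family. Junctions are also an obstruction. By Park's theorem \cite{Park}, a non--radial, simply--connected, $n$--fold rotating patch with $C^2$ boundary and unit vorticity has angular velocity at least $\frac12-\frac cn$ for large $n$. Thus the stars of \cite{PS} with many arms cannot be thickened into such patches. We do not treat closed sheets, degenerate equilibria, or the case $\Omega=U=0$.

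The paper is arranged as follows. Section \ref{Sec-sheet} deals with the sheets themselves: the operator $L$, the two classes of Corollary \ref{Cor-main}, and the Prandtl--Munk sheet. In Section \ref{Sec-thin} we build approximate patch solutions, and in Section \ref{Sec-des} we correct them into exact ones. Appendix \ref{App} collects the integral formulas that we use.

We close with some notation. We write $\T=\R/2\pi\Z$, $\D$ for the unit disc, $x\cdot y=\Re(\overline xy)$, and $g^*(\tau)=\overline{g(\overline\tau)}$ for holomorphic $g$. The even and odd parts of a function $g$ on $\T$ are $g^e$ and $g^o$, and $|D|$ is the Fourier multiplier $|n|$. Divided differences are denoted by $\xi[x,y]$ and $\xi[x,y,t]$. We often use that an even analytic function on $\T$ is an analytic function of $\cos\theta$, and that an odd one is $\sin\theta$ times an even one.

\section{The vortex sheet problem}\label{Sec-sheet}

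Let $\mu$ satisfy (H1)--(H2). By antisymmetry, $\int\mathcal C[\mu]\,d\mu=0$. Hence the total circulation vanishes in the translating case, and $\int x\,d\mu=0$ in the rotating case. When we work on a single component we drop the index $j$.

\subsection{Linearized equation}
We first parametrize each sheet by the time that the adjacent fluid takes to travel along it.

\begin{lem}\label{Lem-param}
For each sheet there is a function $Z$, holomorphic and injective near $[-1,1]$, such that $z(\theta)=Z(\cos\theta)$ satisfies
$$
\mu|_S=z_*\big(\Lambda|z'|^2\,d\theta\big)\quad\text{with }\theta\in\T,\qquad \Lambda=\frac\pi2\Big(\int_S\frac{ds}{\gamma}\Big)^{-1}.
$$
\end{lem}
\begin{proof}
Put $s=\frac l2(1-\cos t)$. By (H1), $ds/|\gamma|=g(t)\,dt$ on $(0,\pi)$, with $g$ positive, even and analytic on $\T$. Then $\theta(t)=2|\Lambda|\int_0^tg$ is an odd analytic diffeomorphism of $\T$. Therefore $\cos t$ is an analytic function of $\cos\theta$, with positive derivative on $[-1,1]$. Composing with the arclength parametrization gives $Z$. On $(0,\pi)$ we have $|z'|=\gamma/(2\Lambda)$, so $\gamma\,ds=2\Lambda|z'|^2d\theta$. Finally, $z$ covers $S$ twice.
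\end{proof}

On each sheet we describe a displacement $\xi$ by the function
\begin{equation}\label{u}
u=u_1+iu_2=\Lambda\overline{z'}\,\xi(z),\qquad\text{so that}\quad \xi\mu|_S=z_*(uz'\,d\theta).
\end{equation}
This is a bijection between the analytic functions on $S$ and the odd analytic functions on $\T$. Let $\mathcal H$ be the real Hilbert space obtained by completing $\mathcal O$, with the $H^{1/2}$ norm of $u$ on each sheet and the norm $|\xi(p_j)|$ at each point. For $\xi\in\mathcal H$ we set $\ell_\xi(\varphi)=\int\xi\cdot\nabla\varphi\,d\mu$.

Fix small disjoint neighbourhoods $\mathcal U_j$ of the components. We define a smooth symmetric kernel on their union by
\begin{equation}\label{R}
R(x,y)=\begin{cases}
N(x-y),& x\in\mathcal U_j,\ y\in\mathcal U_k,\ j\neq k,\\
N(x-y)-N(Z_j^{-1}(x)-Z_j^{-1}(y)),& x,y\in\mathcal U_j,\ j\le m,\\
0,&x,y\in\mathcal U_j,\ j>m.
\end{cases}
\end{equation}
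For $j>m$, let $\psi_j$ be the function $\Psi$ of \eqref{PsiW} associated to $\mu-\Gamma_j\delta_{p_j}$.

\begin{pro}\label{Prop-L}
Let $\xi,\eta\in\mathcal O$ correspond to $u,v$ by \eqref{u}. The form $Q(\xi,\eta)=\frac1{2\pi}\Re\int\eta\, L\xi\,d\mu$ is given by
\begin{align}\label{Q}
Q(\xi,\eta)=&\sum_{j\le m}\int_\T\Big(-v_1|D|u_1+v_2|D|u_2-\frac{2\Omega}{\Lambda_j}u_2v_2\Big)d\theta\nonumber\\
&+\sum_{j>m}\Gamma_j\,\eta(p_j)\cdot D^2\psi_j(p_j)\xi(p_j)+(\ell_\eta\otimes\ell_\xi)(R).
\end{align}
It extends to a bounded symmetric form on $\mathcal H$, whose null space is $\ker L\subset\mathcal O$. For $E\in\mathcal O$, the equation $L\xi=E$ has a solution in $\mathcal O$ if and only if $\Re\int\eta E\,d\mu=0$ for every $\eta\in\ker L$.
\end{pro}
\begin{proof}
On a sheet, $\mathcal C[\xi\mu](x)=\xi(x)\mathcal C[\mu](x)-\int\xi[x,y]\,d\mu(y)$. We differentiate with respect to $x$ along the arc, and we use that $\mathcal C[\mu]=\kappa\overline x+V$ there. This gives
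\begin{equation}\label{L2}
L\xi=-\frac{d}{dx}\mathcal C[\xi\mu]+\kappa\Big(\frac{\overline{z'}}{z'}\,\xi-\overline\xi\Big).
\end{equation}
Locally $2\pi R$ is the real part of a holomorphic function of $(x,y)$. Let $\mathcal K$ be the mixed derivative $\partial_x\partial_y$ of that function. In \eqref{L2} we write $-1/(x-y)=\partial_y\log(x-y)$, and we separate $\log(\cos\theta-\cos t)$ from $\log(z(\theta)-z(t))$. By \eqref{u} and \eqref{Glauert},
\begin{equation}\label{L3}
L\xi=\frac{2\pi}{z'}\Big(-|D|u+\frac{2i\Omega}{\Lambda}u_2\Big)+\int\mathcal K(\cdot,y)\xi(y)\,d\mu(y).
\end{equation}
At a point vortex, \eqref{L} gives the same formula with first term $2\pi\overline{D^2\psi_j(p_j)\xi(p_j)}$. Thus $L$ maps $\mathcal O$ to itself, and \eqref{Q} follows.

By \eqref{Q}, the operator of $Q$ on $\mathcal H$ is the sum of an isomorphism and a compact operator. Suppose that $\xi\in\mathcal H$ and $Q(\xi,\eta)=\frac1{2\pi}\Re\int\eta E\,d\mu$ for all $\eta$, with $E\in\mathcal O$. By \eqref{L3}, the function $-|D|u+2i\Omega u_2/\Lambda$ is analytic. Hence the Fourier coefficients of $u$ decay exponentially, $\xi\in\mathcal O$, and $L\xi=E$. The Fredholm alternative concludes the proof.
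\end{proof}

\subsection{Rotating configurations}
The following equilibria are of the type found in \cite{ONeil-rot}. We include the short verification.

\begin{pro}\label{Prop-collinear}
For every $m\geq 2$ there is a positive rotating $\mu$ satisfying (H1)--(H2), made of $m$ segments and $m-1$ points that alternate on $\R$.
\end{pro}
\begin{proof}
Choose $\kappa>0$, $m-1$ distinct real points $p_j$, circulations $\Gamma_j>0$, and set
$$
\Theta(x)=\kappa^2x^2-c+\sum_j\frac{\Gamma_j^2}{(x-p_j)^2}.
$$
This function is strictly convex on each of the $m$ components of $\R\setminus\{p_j\}$. For large $c$ it has two simple zeros in each component, and these are all its zeros. Let $S_1,\dots,S_m$ be the intervals where $\Theta\le0$. Let $\sqrt\Theta$ be the branch defined outside them which behaves like $\kappa x$ at infinity. On the real axis it changes sign across each interval and each pole. Hence its upper boundary value on every interval is $i|\Theta|^{1/2}$, and
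$$
\sqrt{\Theta(x)}=-\frac{\Gamma_j}{x-p_j}+O(x-p_j).
$$
It follows that $\kappa x-\sqrt\Theta=\mathcal C[\mu]$, where $\mu$ is given by \eqref{mu} with $\gamma_j=|\Theta|^{1/2}/\pi$. The two boundary values of $\sqrt\Theta$ are opposite, and the expansion at $p_j$ has no constant term. This is (H2).
\end{proof}

The next result is the counterpart for sheets of the classical nondegeneracy of collinear central configurations, see \cite{Pacella}.

\begin{pro}\label{Prop-nondeg-rot}
A positive rotating $\mu$ that satisfies (H1)--(H2) and is supported on a line satisfies (H3).
\end{pro}
\begin{proof}
The line contains the origin, since $\int x\,d\mu=0$, and we may assume that it is $\R$. Multiplying (H2) by $x$ and integrating gives $2\kappa\int x^2d\mu=(\mu\otimes\mu)\{x\ne y\}$, so $\kappa>0$. We have $L\xi=-A\xi-\kappa\overline\xi$, with the real operator
$$
A\xi(x)=\pv\int_{t\neq x}\frac{\xi[x,t]}{x-t}\,d\mu(t).
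$$
Thus $L\xi=0$ means that $A\Re\xi=-\kappa\Re\xi$ and $A\Im\xi=\kappa\Im\xi$.

Let $\xi\in\mathcal O$ be real, with $A\xi=\nu\xi$. For $x\ne y$ in the support, (H2) gives
$$
A\xi(x)-\kappa x\,\xi[x,y]=\pv\int_{t\ne x,y}\xi[x,y,t]\Big(\frac{x-y}{x-t}-1\Big)d\mu(t).
$$
We subtract the same identity with $x$ and $y$ exchanged, and we divide by $x-y$:
$$
(\nu-\kappa)\,\xi[x,y]=\pv\int_{t\ne x,y}\xi[x,y,t]\Big(\frac1{x-t}+\frac1{y-t}\Big)d\mu(t).
$$
Now multiply by $\xi[x,y]$ and integrate. The truncated integrals converge boundedly, because the density of the sheets is H\"older continuous on $\R$ and the atoms are isolated. The two terms on the right contribute equally. Symmetrizing the first one in $(x,t)$, we find
$$
(\nu-\kappa)\iint\xi[x,y]^2\,d\mu\,d\mu=\iiint\xi[x,y,t]^2\,d\mu\,d\mu\,d\mu,
$$
where the integrals run over distinct points. If $\nu=-\kappa$, then $\xi$ is constant, so $A\xi=0$ and $\xi=0$. If $\nu=\kappa$, then $\xi=c_0+c_1x$ on the support. In this case $A\xi=\kappa c_1x$, so $c_0=0$. Therefore $\ker L=\R\,ix$.
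\end{proof}

\subsection{Translating configurations}
For $\kappa=0$ the function $W_\mu^2$ is rational, as in \cite{MFR,ONeil-dip}. The simplest case is O'Neil's dipole \cite{ONeil-dip}.

\begin{pro}\label{Prop-dipole}
There is a translating $\mu$ satisfying (H1)--(H2), with one point vortex and one curved sheet.
\end{pro}
\begin{proof}
Write
$$
\cosh^2a-\frac{\sinh2a}{2a}=\frac12\sum_{k\ge1}\frac{2k-1}{(2k+1)!}(2a)^{2k}=g(a)^2,
$$
where $g$ is an odd increasing analytic diffeomorphism of $\R$. Set $w(b)=g^{-1}(\sin b)+ib$. Since $\Re\tanh(a+ib)=\sinh2a/(\cosh2a+\cos2b)$, the function $w-\tanh w$ is purely imaginary along this curve. The function $x(b)=1/\cosh w(b)$ is even and analytic on $\T$, and it is injective on $[0,\pi]$. Its derivative vanishes only at $0$ and $\pi$, and to first order. Hence it describes a regular analytic arc $S$ from $1$ to $-1$, whose interior lies in the lower half--plane.

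On $\C\setminus S$ take $W=\sqrt{1-x^2}/x$, where the root equals $1$ at the origin. Then $W=1/x+O(x)$ at $0$, $W\to-i$ at infinity, and the boundary values of $W$ on $S$ are opposite. Along $S$, the form $W\,dx=\pm\tanh^2w\,dw$ is purely imaginary. By Cauchy's formula, $W+i=\mathcal C[\mu]$, where $\mu$ is the sum of $\delta_0$ and a real sheet on $S$ with $|\gamma|=|W|/\pi$. This gives (H1)--(H2), with $V=i$.
\end{proof}

\begin{pro}\label{Prop-nondeg-tr}
Let $\mu$ be translating and satisfy (H1)--(H2). An element of $\ker L$ that vanishes at all the point vortices is zero. In particular, (H3) holds if there is exactly one point vortex.
\end{pro}
\begin{proof}
Let $L\xi=0$, and set $\Phi=-\mathcal C[\xi\mu]'$ outside the support. By (H2) and \eqref{L2}, both $W_\mu$ and $\Phi$ have opposite boundary values on the two sides of each sheet. By Lemma \ref{Lem-Cauchy}, at distance $d$ from an endpoint they are $O(d^{1/2})$ and $O(d^{-1/2})$, respectively. Thus $\Phi W_\mu$ extends holomorphically across the sheets.

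If $\xi(p_j)=0$, then $\Phi$ is holomorphic at $p_j$ and $\Phi(p_j)=L\xi(p_j)=0$. This zero cancels the pole of $W_\mu$. Hence $\Phi W_\mu$ is entire and vanishes at infinity. We get $\Phi=0$, so $\mathcal C[\xi\mu]=0$ and $\xi=0$. For the last assertion, subtract a constant from $\xi$.
\end{proof}

We end this section with the Prandtl--Munk sheet $\mu_{PM}=x(1-x^2)^{-1/2}dx$ on $(-1,1)$. It satisfies $\mathcal C[\mu_{PM}]=-\pi$ on the open segment, which corresponds to $U=-i/2$. It was shown in \cite{LLS} that it is not a weak solution of the Euler equations. The proof below combines this defect with a concentration--cancellation argument in the spirit of \cite{DM,Schochet}.

\begin{pro}\label{Prop-PM}
There is no sequence of translating equilibria $\omega_n\in L^\infty$, with velocities $U_n\to-i/2$, that is bounded in $L^1$, is supported in a fixed compact set, and converges weakly to $\mu_{PM}$.
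\end{pro}
\begin{proof}
For smooth $\chi$ and $\eta=i\nabla\chi$, the weak form of the steady equation is
\begin{equation}\label{weak}
\frac12\iint\Re\eta[x,y]\,d\omega_n\,d\omega_n=\Re\Big(V_n\int\eta\,d\omega_n\Big).
\end{equation}
Along a subsequence, $|\omega_n|$ converges to a finite measure, with atoms of masses $m_1\geq m_2\geq\dots$. Take $\chi=-\Re x\,\Im x$, so that $\eta=\overline x$. Using a cutoff, replace $\chi$ by its affine Taylor polynomial in discs of radius $r$ around the first $k$ atoms, and leave it unchanged outside the doubled discs. For small $r$ the Hessian stays bounded by an absolute constant.

The corresponding kernel in \eqref{weak} is bounded, continuous off the diagonal, and zero when both variables are near one of these $k$ atoms. Letting $n\to\infty$, we obtain \eqref{weak} for $\mu_{PM}$ up to an error $C\sum_{j>k}m_j^2$. Since $\mu_{PM}$ has no atoms, we can let $r\to0$ and then $k\to\infty$. Thus \eqref{weak} holds for $\mu_{PM}$, with $V=-\pi$ and $\eta=\overline x$. Its left side is $\frac12\mu_{PM}(\C)^2=0$ and its right side is $-\pi^2/2$, a contradiction.
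\end{proof}

\section{Thin patches in the Euler equations}\label{Sec-thin}

From now on $\mu$ satisfies (H1)--(H3). The objects attached to it in Section \ref{Sec-sheet} are written $Z_j^0$, $z_j^0$, $\Lambda_j^0$, $p_j^0$. We put
$$
\delta=\lambda^{-1/2},\qquad \lambda_j=\lambda\sign\Gamma_j.
$$

\subsection{Velocity of a thin patch}
Let $\mathcal X$ be the space of collections $X=\big((Z_j)_{j\le m},(p_j,h_j)_{j>m}\big)$. Here $Z_j$ is holomorphic near $[-1,1]$, $p_j\in\C$, and
$$
h_j(w)=\sum_{n\ge2}h_{j,n}w^{n+1}
$$
is holomorphic near $\overline\D$. The base point $X^0$ has components $Z_j^0$ and $(p_j^0,0)$.

We only use finite--dimensional families $X=X^0+\sum s_kX_k$, with $s$ small. A quantity is called \emph{analytic} if it extends to a real--analytic function of $(s,\delta,\theta)$ near $\{0\}\times\{0\}\times\T$. For such a quantity, a bound $O(\delta^k)$ means divisibility by $\delta^k$. It therefore also holds for the derivatives in $\theta$, and for $\theta$ in a fixed complex strip.

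Let $\mathcal E_\e=\{\cos\tau:|\Im\tau|<\e\}$ be the ellipse with semi--axes $\cosh\e$ and $\sinh\e$. With $z_j=Z_j\circ\cos$ and $\phi_j(w)=w+\delta h_j(w)$, we define domains $D_j$ and positive parametrizations $y_j$ of their boundaries by
\begin{align*}
D_j&=Z_j(\mathcal E_{\e_j}),& y_j(\theta)&=z_j(\theta-i\e_j),&& j\le m,\\
D_j&=p_j+r_j\phi_j(\D),& y_j(\theta)&=p_j+r_j\phi_j(e^{i\theta}),&& j>m.
\end{align*}
The numbers $\e_j$ and $r_j$ are fixed by $\lambda_j|D_j|=\Gamma_j$. Thus $r_j=\delta(|\Gamma_j|/|\phi_j(\D)|)^{1/2}$. For a sheet,
$$
|D_j|=\frac12\int_{-\e_j}^{\e_j}\int_\T|z_j'(\theta+it)|^2\,d\theta\,dt
$$
is an odd analytic function of $\e_j$. Hence $\Lambda_j:=\lambda_j\e_j$ is analytic, and
\begin{equation}\label{Lambda}
\e_j=|\Lambda_j|\delta^2,\qquad \Lambda_j=\Gamma_j\Big(\int_\T|z_j'|^2\Big)^{-1}+O(\delta^4).
\end{equation}
Let $\omega_j=\lambda_j\mathbf 1_{D_j}$ and $\omega=\sum\omega_j$, and let $\Psi$ and $W$ be given by \eqref{PsiW}. As $\delta\to0$, the vorticity $\omega$ tends to
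$$
\mu_X=\sum_{j\le m}(z_j)_*(\rho_j\,d\theta)+\sum_{j>m}\Gamma_j\delta_{p_j},\qquad \rho_j=\frac{\Gamma_j|z_j'|^2}{\int_\T|z_j'|^2}.
$$
Note that $\mu_{X^0}=\mu$.

\begin{pro}\label{Prop-velocity}
For $j\le m$ there is an even analytic function $P=W_{\mu_X}\circ z+O(\delta^2)$ such that
\begin{equation}\label{Wboundary}
W(y(\theta))=P(\theta-i\e)+2\pi i\Lambda\,q(\theta-i\e)-\kappa\big(z^*(\theta+i\e)-z^*(\theta-i\e)\big),
\end{equation}
where
$$
q(t)=\frac{z^*(t+2i\e)-z^*(t-2i\e)}{4i\e}=(z^*)'(t)+O(\e^2).
$$
\end{pro}
\begin{proof}
For $x\notin\overline{D_j}$, the Stokes formula gives
$$
\mathcal C[\omega_j](x)=\frac{\lambda_j}{2i}\int_\T\frac{z^*(\theta+i\e)\,z'(\theta-i\e)}{x-z(\theta-i\e)}\,d\theta .
$$
We put $t=\theta-i\e$, move the contour to real $t$, and symmetrize under $t\mapsto-t$. The result is
\begin{equation}\label{exterior}
\mathcal C[\omega_j](x)=\int_\T\frac{\Lambda z'(t)q(t)}{x-z(t)}\,dt.
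\end{equation}
For $k>m$ and $x$ away from $p_k$, we have
\begin{equation}\label{exterior2}
\mathcal C[\omega_k](x)=\frac{\Gamma_k}{|\phi_k(\D)|}\int_\D\frac{|\phi_k'|^2\,dA}{x-p_k-r_k\phi_k}=\frac{\Gamma_k}{x-p_k}+O(\delta^2),
\end{equation}
since the centroid of $\phi_k(\D)$ is $O(\delta)$. Thus, away from a component, its field is analytic and differs from its limit by $O(\delta^2)$.

We now apply Lemma \ref{Lem-Cauchy} to \eqref{exterior}, with $x=z(\tau)$ and $\Im\tau<-\e$. This gives
$$
\mathcal C[\omega](z(\tau))-\kappa z^*(\tau)-V=P(\tau)+2\pi i\Lambda q(\tau),
$$
with $P$ as stated. Let $\tau\to\theta-i\e$, and use that $\overline{y(\theta)}=z^*(\theta+i\e)$.
\end{proof}

\subsection{The boundary equation}
The vorticity $\omega$ is a relative equilibrium if all the functions
$$
G_j(\theta)=2\pi\partial_\theta\big[\Psi(y_j(\theta))\big]=\Re\big[W(y_j)\,y_j'\big]
$$
vanish. They have zero mean. We rescale them as follows:
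$$
F_j=\frac1{z_j'}\Big(G_j^o+\frac i{\e_j}\int_0^\theta G_j^e\Big)\quad (j\le m),\qquad F_j=\frac{G_j}{r_j}\quad(j>m).
$$
For a sheet, $F_j$ is even and complex--valued, and
\begin{equation}\label{GF}
G_j=\Re(z_j'F_j)+\e_j\big(\Im(z_j'F_j)\big)'.
\end{equation}
For a point, we split $F_j=\Re(ie^{i\theta}F_j^1)+F_j^\perp$, where $F_j^1\in\C$ and $F_j^\perp$ contains the frequencies $|n|\ge2$. We write $F(X,\delta)=(F^\mathcal O,F^\perp)$. Here $F^\mathcal O$ takes the value $F_j(\theta)$ at $z_j^0(\theta)$, and the value $F_j^1$ at $p_j^0$.

\begin{pro}\label{Prop-F}
The function $F$ is analytic, and in particular $F^\mathcal O\in\mathcal O$. With $w=e^{i\theta}$ and $c_j=\Gamma_j(\pi/|\Gamma_j|)^{1/2}$, we have
\begin{align}
F_j(X,\delta)&=P+O(\delta^2)=W_{\mu_X}\circ z_j+O(\delta^2),&&j\le m,\label{Fsheet}\\
F_j(X,0)&=\Re\big(iw\,W_{\mu_X}(p_j)\big)+c_j\,\partial_\theta\Re\sum_{n\ge2}\Big(1-\frac1n\Big)h_{j,n}w^n,&&j>m.\label{Fpoint}
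\end{align}
Moreover, $F(X^0,0)=0$ and $F^\mathcal O(X^0,\delta)=O(\delta^2)$.
\end{pro}
\begin{proof}
\noindent{\it $\bullet$ First step: Sheets.} We multiply \eqref{Wboundary} by $z'(\theta-i\e)$ and expand the shifts in $\e$. The last term gives $-2i\kappa\e|z'|^2+O(\e^2)$, whose leading part is imaginary. Hence
$$
G=\Re(Pz')+\e\big(\Im(Pz')\big)'+2\pi\Lambda\e\big(|z'|^2\big)'+O(\e^2).
$$
The first and third terms are odd, and the second is even. Therefore $G^e/\e$ is analytic, and the numerator of $F_j$ equals $Pz'+O(\e)$. This numerator is odd and periodic, so its quotient by $z'=-Z'(\cos\theta)\sin\theta$ is analytic. This proves \eqref{Fsheet}.

\medskip
\noindent{\it $\bullet$ Second step: Points.} Let $W_j=W-\mathcal C[\omega_j]$. By \eqref{exterior} and \eqref{exterior2}, it is analytic near $p_j$ and has no term of order $\delta$. By \eqref{Pompeiu},
$$
F_j=\frac{\Gamma}{r|\phi(\D)|}\Re\Big[\frac{w\phi'(w)}{2}\oint_{|\zeta|=1}\frac{\overline{\phi(\zeta)}-\overline{\phi(w)}}{\phi(w)-\phi(\zeta)}\phi'(\zeta)\,d\zeta\Big]+\Re\big[iw\phi'(w)W_j(p+r\phi(w))\big].
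$$
The first real part is analytic, and it vanishes for $\delta=0$, when $\phi$ is the identity. Thus $F_j$ is analytic.

To first order, $\phi$ moves the unit circle normally by $\delta\Re\sum h_nw^n$. The potential of $\mathbf 1_\D$ has normal derivative $\frac12$. By \eqref{circle}, the potential of $\mathbf 1_{\phi(\D)}$ on its own boundary therefore varies by $\delta\Re\sum(\frac12-\frac1{2n})h_nw^n$. This gives \eqref{Fpoint}.

For $X=X^0$ the first term of $F_j$ vanishes. By (H2), the second one is $r\Re[iw(cw-\kappa\overline w)]+O(\delta^2)$ for some constant $c$. Its leading part only contains the frequency $2$, so $F_j^1=O(\delta^2)$. Together with \eqref{Fsheet}, this proves the last assertion.
\end{proof}

\begin{pro}\label{Prop-range}
Let $E^\mathcal O\in\mathcal O$ satisfy $\Re\int\eta E^\mathcal O d\mu=0$ for all $\eta\in\mathcal S$. Let $E_j^\perp$, $j>m$, be real--valued analytic functions with frequencies $|n|\geq2$. Then there is $\hat X\in\mathcal X$ such that $\partial_XF(X^0,0)\hat X=(E^\mathcal O,E^\perp)$.
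\end{pro}
\begin{proof}
At $\delta=0$, the part $F^\perp$ depends only on the $h_j$, and $F^\mathcal O$ does not depend on them. Formula \eqref{Fpoint} determines $\hat h_j$. For the other components we drop the superscript $0$, and we denote first variations by a hat.

Let $\hat\xi\in\mathcal O$ be equal to $\hat z_j$ on the sheets and to $\hat p_j$ at the points. Then
$$
\hat F^\mathcal O=L\hat\xi+\sum_{j\le m}\mathcal C\big[(z_j)_*(\hat\rho_j\,d\theta)\big].
$$
Since $\hat\rho$ is even and has zero mean, $\hat\rho=\Xi'$ with $\Xi$ real, odd and analytic on $\T$. Let $\xi^\Xi\in\mathcal O$ correspond by \eqref{u} to $\Xi$ on each sheet, and let it vanish at the points. An integration by parts shows that $\mathcal C[\xi^\Xi\mu]'=\sum\mathcal C[(z_j)_*(\hat\rho_jd\theta)]$ away from the sheets. Averaging the boundary values, the same holds on them. The term with $\kappa$ in \eqref{L2} vanishes for $\xi^\Xi$, because $\Xi$ is real. Therefore
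$$
\hat F^\mathcal O=L(\hat\xi-\xi^\Xi).
$$
By Proposition \ref{Prop-L} and (H3), it remains to show that $\hat\xi-\xi^\Xi$ can be any element of $\mathcal O$.

This is clear at the points. On a sheet, put $v=v_1+iv_2=\Lambda\overline{z'}\hat z$. Given an odd analytic $u$, we must solve $v-\Xi=u$. We take $v_2=u_2$. The function $\mathsf k=\Im(z''/z')$ is odd and analytic, and
$$
\Xi'=c\rho+2\Lambda\Re(\overline{z'}\hat z')=c\rho+2v_1'-v_1\frac{\rho'}\rho-2\mathsf kv_2,
$$
where $c$ is the only constant for which the mean is zero. Thus $v_1-\Xi=u_1$ holds if and only if, for some constant $c$,
$$
\Big(\frac{v_1}\rho\Big)'=\frac{2\mathsf ku_2-u_1'}{\rho}-c.
$$
The right side is even, with poles of order at most two at $0$ and $\pi$. By parity its residues vanish. For a suitable $c$ it has a periodic odd primitive, with at most simple poles. Multiplying this primitive by $\rho$ gives an odd analytic $v_1$.
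\end{proof}

\subsection{Approximate solutions}
We need one identity. Let $\omega$ be bounded and compactly supported, with the same total circulation as $\mu$. Then
\begin{equation}\label{Noether}
\int\omega\,\eta\cdot\nabla\Psi\,dA=0,\qquad \eta\in\mathcal S.
\end{equation}
Indeed, $(\eta(x)-\eta(y))\cdot\nabla N(x-y)=0$, so $N*\omega$ does not contribute. The remaining term vanishes pointwise in the rotating case. In the translating case it is proportional to the total circulation, which is zero.

\begin{pro}\label{Prop-approx}
There are $X_1,X_2,\ldots\in\mathcal X$ such that, for every $K\geq1$,
$$
F\Big(X^0+\sum_{1\le k<K}\delta^kX_k,\,\delta\Big)=O(\delta^K).
$$
The components $Z_j$ and $p_j$ of $X_1$ are zero.
\end{pro}
\begin{proof}
The case $K=1$ is in Proposition \ref{Prop-F}. Suppose that $F=\delta^KE+O(\delta^{K+1})$. Adding $\delta^KX_K$ changes $E$ by $\partial_XF(X^0,0)X_K$. So we only have to check that $E$ satisfies the condition of Proposition \ref{Prop-range}.

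Write $\eta\in\mathcal S$ as $\eta=i\nabla\chi$. By the divergence theorem and an integration by parts in $\theta$, \eqref{Noether} becomes
\begin{equation}\label{Noether2}
\sum_j\lambda_j\int_\T G_j\,\chi(y_j)\,d\theta=0.
\end{equation}
On a sheet we have $y(-\theta)=z(\theta+i\e)$, and hence
$$
(\chi\circ y)^o=\e\Re\big(\overline{\eta(z)}z'\big)+O(\e^3),\qquad \big((\chi\circ y)^e\big)'=-\Im\big(\overline{\eta(z)}z'\big)+O(\e^2).
$$
By \eqref{GF}, the sheet contributes $\Re\int\eta(z)F_j\,\Lambda|z'|^2d\theta+O(\delta^{K+1})$ to \eqref{Noether2}. At a point, $F_j$ has zero mean and $\lambda_jr_j^2=\Gamma_j/\pi+O(\delta)$. Expanding $\chi$ at $p_j$, the contribution is $\Gamma_j\Re(\eta(p_j)F_j^1)+O(\delta^{K+1})$. We divide by $\delta^K$ and let $\delta\to0$, obtaining $\Re\int\eta E^\mathcal O d\mu=0$.

For $K=1$ we have $E^\mathcal O=0$, so only the $h_j$ need to be corrected.
\end{proof}

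For $K\geq3$, Proposition \ref{Prop-approx} and \eqref{Lambda} give
\begin{equation}\label{Lambda2}
\Lambda_j=\Lambda_j^0+\Lambda_j^1\delta^2+O(\delta^3),
\end{equation}
where $\Lambda_j^1$ does not depend on $K$.

\section{Desingularization of the vortex sheets}\label{Sec-des}

In this section $D_j$, $y_j$, $\omega$ and $\Psi$ refer to the approximate solution of Proposition \ref{Prop-approx}, of some order $K\geq7$. In particular, $G_j=O(\delta^K)$. Multiplicative constants and lower bounds for $\lambda$ may depend on $K$. The exponents of $\lambda$ in the linear and nonlinear estimates do not.

\subsection{The linearized operator}
We describe a perturbation by real functions $f=(f_j)$ on $\T$ with zero mean. It moves $\partial D_j$ by $f_j/(\lambda_j|y_j'|)$ in the direction of the outer normal $\vec n$. To first order, it adds the vorticity
$$
\sigma_f=\sum_j(y_j)_*(f_j\,d\theta).
$$
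The first variation of $\Psi$ on $\partial D_j$ is then $a_jf_j+(N*\sigma_f)\circ y_j$, where
\begin{equation}\label{a}
a_j=\frac{\partial_{\vec n}\Psi}{\lambda_j|y_j'|}=\frac1{2\pi\lambda_j}\Im\frac{W(y_j)}{\overline{y_j'}}.
\end{equation}
For $j>m$ the field of $\omega_j$ dominates, and $a_j=\frac12+O(\delta)$. On a sheet we need a finer expansion, valid up to the tips.

\begin{lem}\label{Lem-a}
For $j\le m$ there is an odd analytic function $a^1_j$, independent of $\delta$, such that, uniformly on $\T$,
$$
a_j=\e_j\Big(1-\frac{2\Omega}{\lambda_j}\Big)+\delta^4a_j^1+O(\delta^5).
$$
\end{lem}
\begin{proof}
Let $\mathcal W(\theta)$ be the right side of \eqref{Wboundary}. In a fixed complex strip,
$$
2G(\theta)=\mathcal W(\theta)\,z'(\theta-i\e)+\mathcal W^*(\theta)\,(z^*)'(\theta+i\e)=O(\delta^K).
$$
At $\theta=-i\e$ and $\theta=\pi-i\e$ the second term vanishes, and $|z'(\theta-i\e)|\geq c\delta^2$. Hence $\mathcal W=O(\delta^{K-2})$ at these two points. We can thus find analytic $c_0(\delta),c_1(\delta)=O(\delta^{K-2})$ such that $\mathcal W-c_0-c_1\cos(\theta+i\e)$ vanishes at both of them. Then
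$$
b=\frac{\mathcal W-c_0-c_1\cos(\theta+i\e)}{(z^*)'(\theta+i\e)}
$$
is analytic in $(\delta,\theta)$. For real $\theta$ the denominator is $\overline{y'}$, and $|y'|\geq c\delta^2$. Therefore $\mathcal W/\overline{y'}=b+O(\delta^3)$ uniformly on $\T$.

The Taylor coefficients of $b$ in $\delta$ can be computed at a fixed $\theta\notin\pi\Z$. By \eqref{Fsheet}, $P=\delta^2P_2+O(\delta^3)$ with $P_2$ even. From \eqref{Wboundary} we get
$$
b=2\pi i\Lambda-2i\kappa\e+\frac{\delta^2P_2+4\pi\Lambda\e\,(z^*)''}{(z^*)'}+O(\delta^3).
$$
The fraction is odd. Hence $b-2\pi i\Lambda+2i\kappa\e$ is $\delta^2$ times an odd analytic function, plus a uniform $O(\delta^3)$. We conclude by \eqref{a}.
\end{proof}

We remove the symmetries by a term of finite rank. The map $\eta\mapsto\ell_\eta$ is injective on $\mathcal S$, since the support of $\mu$ is not invariant under any one--parameter group of rigid motions. Hence there are $\varphi_l\in C_c^\infty$, $1\le l\le\dim\mathcal S$, such that
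\begin{equation}\label{phil}
\eta\mapsto(\ell_\eta(\varphi_l))_l\quad\text{is an isomorphism from $\mathcal S$ onto $\R^{\dim\mathcal S}$}.
\end{equation}
The form $Q^\sharp(\xi,\eta)=Q(\xi,\eta)+\sum_l\ell_\xi(\varphi_l)\ell_\eta(\varphi_l)$ has trivial null space. Indeed, testing a null vector $\xi$ with $\eta\in\mathcal S$ gives $\ell_\xi(\varphi_l)=0$ for all $l$. Then $\xi\in\mathcal S$ by Proposition \ref{Prop-L} and (H3), and $\xi=0$ by \eqref{phil}.

Let $\Pi$ subtract the mean on each circle, and define
$$
(\mathcal Mf)_j=\Pi\Big[a_jf_j+\Big(N*\sigma_f+\sum_l\sigma_f(\varphi_l)\varphi_l\Big)\circ y_j\Big].
$$

\begin{pro}\label{Prop-inverse}
There are constants $\beta_j$, independent of $K$, with the following property. For large $\lambda$ satisfying \eqref{gap}, the operator $\mathcal M$ is invertible on the continuous functions with zero means, and $\|\mathcal M^{-1}g\|_\infty\le\lambda^4\|g\|_\infty$.
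\end{pro}
\begin{proof}
The symmetric form of $\mathcal M$ on $L^2$ is
\begin{equation}\label{B}
B(f,g)=\sum_jB_j(f_j,g_j)+(\sigma_g\otimes\sigma_f)(R_\lambda)+\sum_l\sigma_f(\varphi_l)\sigma_g(\varphi_l).
\end{equation}
Here $R_\lambda$ is defined by \eqref{R} with the present maps $Z_j$. It converges smoothly to $R$ near $\supp\mu\times\supp\mu$. The local forms are
$$
B_j(f,g)=\int_\T a_jfg\,d\theta+\iint_{\T^2}N\big(\zeta_j(\theta)-\zeta_j(t)\big)f(t)g(\theta)\,dt\,d\theta,
$$
with $\zeta_j(\theta)=\cos(\theta-i\e_j)$ for $j\le m$, and $\zeta_j=y_j$ for $j>m$. We will find coordinates in which $B$ has a limit.

\medskip
\noindent{\it $\bullet$ First step: The multipliers.} Fix a sheet, and replace $a$ by the constant $\e(1-2\Omega/\lambda_j)$. By \eqref{ellipse}, the form $B_j$ becomes diagonal. Its eigenvalues are $d_n^+$ on $\cos n\theta$ and $d_n^--2\Omega\e^2/\Lambda$ on $\sin n\theta$, where
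$$
d_n^+=\e\Big(1-\frac{2\Omega}{\lambda_j}-\mathfrak m(2n\e)\Big),\qquad \mathfrak m(x)=\frac{1+e^{-x}}x,\qquad d_n^-=\e\Big(1-\frac{1-e^{-2n\e}}{2n\e}\Big).
$$
We have $\mathfrak m'<0$ and $\mathfrak m(x_0)=1$. So the root $x_\lambda$ of $\mathfrak m=1-2\Omega/\lambda_j$ is analytic in $1/\lambda$ and tends to $x_0$. By \eqref{Lambda2} and Lemma \ref{Lem-param},
$$
\frac{x_\lambda}{2\e}=\frac{x_\lambda\lambda}{2|\Lambda|}=\alpha_j\lambda+\beta_j+O(\lambda^{-1/2}),
$$
and this defines $\beta_j$. Since $|d_n^+|\geq c\e\min\{1,|2n\e-x_\lambda|\}$, condition \eqref{gap} gives the first of the bounds
\begin{equation}\label{d}
|d_n^+|\geq c\lambda^{-9/4},\qquad |d_n^+|\geq\frac1{4n}\ \text{ for }n\le\lambda^{1/2},\qquad d_n^-\geq c\e\min\{1,n\e\}.
\end{equation}
The other two follow directly from the formulas. For fixed $n$, we have $d_n^+\to-1/n$ and $d_n^-/\e^2\to n$.

\medskip
\noindent{\it $\bullet$ Second step: Coordinates.} On a sheet we write
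$$
f_j=\frac1{\sqrt\pi}\sum_{n\geq1}\Big(\frac{\mathsf x_n}{|d_n^+|^{1/2}}\cos n\theta+\frac{\mathsf y_n}{(d_n^-)^{1/2}}\sin n\theta\Big).
$$
At a point we write $f_j=f^{\xi_j}+f_j^\perp$, where $\xi_j\in\C$ and
$$
f^{\xi_j}=\lambda_j|y_j'|\,\xi_j\cdot\vec n,\qquad f_j^\perp=\frac1{\sqrt\pi}\sum_{n\geq2}\Big(\frac12-\frac1{2n}\Big)^{-1/2}(\mathsf x_n\cos n\theta+\mathsf y_n\sin n\theta).
$$
The function $f^{\xi_j}$ describes a translation of $D_j$. It has zero mean and equals $\lambda_jr_j(\xi_j\cdot e^{i\theta}+O(\delta|\xi_j|))$. Thus these formulas define an isomorphism from a fixed space $\ell^2$ of coordinates onto the $L^2$ functions with zero means. By \eqref{d}, its norm is $O(\lambda^{9/8})$.

To the coordinates of $f$ we associate $\xi\in\mathcal H$ by
$$
u=-\frac1{\sqrt\pi}\sum_{n\geq1}\frac{\mathsf x_n+i\mathsf y_n}{\sqrt n}\sin n\theta\quad\text{on each sheet},\qquad \xi(p^0_j)=\xi_j.
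$$
In the same way we associate $\eta$ to $g$. In what follows, the coordinates of $f$ and $g$ have norm at most one, and all limits are uniform in $f$ and $g$. We claim that
\begin{equation}\label{sigma}
\sup_{\|\varphi\|_{C^5}\le1}|\sigma_f(\varphi)-\ell_\xi(\varphi)|\longrightarrow0.
\end{equation}
At a point, $f^{\xi_j}$ contributes $\lambda_j\int_{D_j}\xi_j\cdot\nabla\varphi\,dA$, which tends to $\Gamma_j\xi_j\cdot\nabla\varphi(p_j^0)$. The contribution of $f_j^\perp$ is $O(\delta)$.

On a sheet, the functions $(\varphi\circ y)^e$ and $(\varphi\circ y)^o/\e$ are bounded in $C^4$. They converge uniformly to $\varphi(z^0)$ and $\nabla\varphi(z^0)\cdot(-i(z^0)')$, and their Fourier coefficients are $O(n^{-4})$. By \eqref{d}, $|d_n^+|^{-1/2}\le Cn^{9/4}$ and $\e(d_n^-)^{-1/2}\le C$. We can therefore pass to the limit term by term. The contribution of the sheet tends to
$$
\int_\T\Big(-u_1'\,\varphi(z^0)+u_2\nabla\varphi(z^0)\cdot i(z^0)'\Big)d\theta=\int_\T\nabla\varphi(z^0)\cdot u(z^0)'\,d\theta.
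$$
By \eqref{u}, this proves \eqref{sigma}. Consequently, the last two terms of \eqref{B} converge to the corresponding terms of $Q^\sharp(\xi,\eta)$.

\medskip
\noindent{\it $\bullet$ Third step: The local form of a sheet.} We show that the remainder in Lemma \ref{Lem-a} is negligible. The term $O(\delta^5)$ contributes $O(\lambda^{-5/2+9/4})$. Since $a^1$ is odd, the other term contributes $\lambda^{-2}\int a^1(f^eg^o+f^og^e)$, and by symmetry it suffices to bound the first product. Split $f^e$ at the frequency $\lambda^{1/2}$, and $g^o$ at the frequency $\lambda^{1/2}/2$. By \eqref{d}, the $L^2$ norms satisfy
$$
\|f^e_{\rm low}\|\le C\lambda^{1/4},\qquad\|f^e\|\le C\lambda^{9/8},\qquad\|g^o\|\le C\lambda,\qquad\|g^o_{\rm high}\|\le C\lambda^{3/4}.
$$
The terms with $f^e_{\rm low}$ contribute $O(\lambda^{-3/4})$, and those with $g^o_{\rm high}$ contribute $O(\lambda^{-1/8})$. The term with $f^e_{\rm high}g^o_{\rm low}$ only involves frequencies of $a^1$ larger than $\lambda^{1/2}/2$. It is smaller than any power of $1/\lambda$, because $a^1$ is analytic.

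Moreover, $\e^2/d_n^-\le C(1/n+\e)$, so $\e^2/d_n^-\to1/n$ uniformly in $n$. Denoting by primes the coordinates of $g$, we obtain
$$
B_j(f_j,g_j)=\sum_{n\geq1}\Big(\sign(d_n^+)\,\mathsf x_n\mathsf x_n'+\mathsf y_n\mathsf y_n'-\frac{2\Omega}{\Lambda_j^0\,n}\mathsf y_n\mathsf y_n'\Big)+o(1).
$$

\medskip
\noindent{\it $\bullet$ Fourth step: The local form of a point.} Up to a constant, $N(y_j(\theta)-y_j(t))$ differs from $N(e^{i\theta}-e^{it})$ by a uniform $O(\delta)$. By \eqref{circle},
$$
B_j(f_j^\perp,g_j^\perp)=\sum_{n\geq2}(\mathsf x_n\mathsf x_n'+\mathsf y_n\mathsf y_n')+o(1).
$$
The single layer potential of $f^{\xi_j}$ is $-\xi_j\cdot\nabla(N*\omega_j)$. The tangential derivative of $\Psi$ on $\partial D_j$ is $O(\delta^K)$, so $a_jf^{\xi_j}=\xi_j\cdot\nabla\Psi+O(\delta^K)$. Near $p_j^0$, the function $\Psi-N*\omega_j$ converges smoothly to $\psi_j$. Hence, by \eqref{sigma},
\begin{align*}
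B_j(f^{\xi_j},g_j)&=\int_\T\xi_j\cdot\nabla(\Psi-N*\omega_j)(y_j)\,g_j\,d\theta+O(\delta^{K-1})\\
&=\Gamma_j\,\eta(p_j^0)\cdot D^2\psi_j(p_j^0)\xi_j+o(1).
\end{align*}

\medskip
\noindent{\it $\bullet$ Fifth step: Inversion.} By the previous steps, the operator of $B$ on $\ell^2$ has the form $J_\lambda+T_\lambda$. Here $J_\lambda$ is diagonal, with entries $\sign d_n^+$ on the coordinates $\mathsf x_n$ of the sheets and $1$ elsewhere. The operators $T_\lambda$ converge in norm to a compact operator $T$. The operators $J_\lambda$ converge strongly to the operator $J$ in which all the signs $\sign d_n^+$ are replaced by $-1$.

Comparing with \eqref{Q}, we see that $J+T$ represents $Q^\sharp$ on $\mathcal H$ and the identity on the coordinates of the $f_j^\perp$. It is injective, and therefore invertible. Since $T$ is compact, $J_\lambda T_\lambda\to JT$ in norm. Thus $J_\lambda+T_\lambda=J_\lambda(I+J_\lambda T_\lambda)$ has a uniformly bounded inverse. Returning to $L^2$, we find $\|\mathcal M^{-1}\|_{L^2\to L^2}\le C\lambda^{9/4}$.

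Finally, the curves $y_j$ have bounded derivatives of every order, and
\begin{equation}\label{chord}
|y_j(\theta)-y_j(t)|\geq c\lambda^{-1}|\theta-t|,
\end{equation}
where $|\theta-t|$ is the distance on $\T$. For a sheet this follows from \eqref{factor}. Hence $(N*\sigma_f)\circ y_j$ is continuous and bounded by $C\ln\lambda\,\|f\|_{L^2}$. If $\mathcal Mf=g$ with $g$ continuous, the equation shows that $a_jf_j$ is continuous and bounded by $C\lambda^{9/4}\ln\lambda\,\|g\|_\infty$. Since $a_j\geq c/\lambda$, the proof is complete.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{Th-main}]
Throughout the proof, $C_0$ denotes a large exponent that does not depend on $K$. It is increased a finite number of times.

\medskip
\noindent{\it $\bullet$ First step: Perturbed domains.} By \eqref{chord}, the curvature $\mathsf c_j$ of $\partial D_j$ is $O(\lambda^2)$, and the normal coordinates $y_j(\theta)+\tau\vec n(\theta)$ are injective for $|\tau|\le\lambda^{-3}$. We replace $\tau$ by $s=\lambda_j|y_j'|(\tau+\mathsf c_j\tau^2/2)$. This gives charts $Y_j(\theta,s)$, defined for $|s|\le\lambda^{-C_0}$, whose Jacobian has modulus $1/\lambda$. They satisfy $\|Y_j\|_{C^2}\le\lambda^{C_0}$ and
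\begin{equation}\label{Y}
\partial_sY_j(\theta,0)=\frac{\vec n}{\lambda_j|y_j'|},\qquad|Y_j(\theta,s)-Y_j(t,s')|\geq\lambda^{-C_0}|\theta-t|.
\end{equation}
Let $f$ be continuous with zero means, and $\|f\|_\infty\le\mathsf r\le\lambda^{-C_0}/2$. Let $D_j^f$ be the domain bounded by the curve $Y_j(\theta,f_j(\theta))$, and let $\omega_f=\sum\lambda_j\mathbf 1_{D_j^f}$. Then
\begin{equation}\label{omegaf}
\int\varphi\,(\omega_f-\omega)\,dA=\sum_j\int_\T\int_0^{f_j(t)}\varphi(Y_j(t,s))\,ds\,dt.
\end{equation}
In particular, the areas are unchanged. Let $\Psi_f$ be associated to $\omega_f$ by \eqref{PsiW}, and set
$$
\Psi_f^\sharp=\Psi_f+\sum_l\sigma_f(\varphi_l)\varphi_l,\qquad \mathcal F(f)_j=\Pi\big[\Psi_f^\sharp(Y_j(\theta,f_j(\theta)))\big].
$$
Since $G_j=O(\delta^K)$, we have $\|\mathcal F(0)\|_\infty\le C\lambda^{-K/2}$.

\medskip
\noindent{\it $\bullet$ Second step: The nonlinear terms.} For $f$ and $g$ as above, we claim that
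\begin{equation}\label{nonlinear}
\|\mathcal F(f)-\mathcal F(g)-\mathcal M(f-g)\|_\infty\le\lambda^{C_0}\mathsf r^{1/2}\|f-g\|_\infty.
\end{equation}
By \eqref{potential}, $\nabla\Psi$ has local $C^{1/2}$ norm $O(\lambda)$, and $\|\nabla(\Psi_f^\sharp-\Psi)\|_\infty\le C(\lambda\mathsf r)^{1/2}$. Together with \eqref{Y}, this yields
\begin{equation}\label{ds}
\big|\partial_s[\Psi_f^\sharp(Y_j(\theta,s))]-a_j(\theta)\big|\le\lambda^{C_0}\mathsf r^{1/2},\qquad|s|\le2\mathsf r.
\end{equation}
So $\Psi_f^\sharp(Y_j(\theta,f_j))-\Psi_f^\sharp(Y_j(\theta,g_j))$ equals $a_j(f_j-g_j)$, up to an error allowed in \eqref{nonlinear}.

It remains to consider $\Psi_f^\sharp-\Psi_g^\sharp$ at the point $x=Y_j(\theta,g_j(\theta))$. By \eqref{omegaf}, it equals
$$
\sum_k\int_\T\int_{g_k(t)}^{f_k(t)}N\big(x-Y_k(t,s)\big)\,ds\,dt+\sum_l\sigma_{f-g}(\varphi_l)\varphi_l(x).
$$
We replace $x$ by $y_j(\theta)$, and $Y_k(t,s)$ by $y_k(t)$. For $k=j$, by \eqref{Y} and the inequality $\ln(1+t)\le t^{1/2}$, the kernel changes by at most $\lambda^{C_0}\mathsf r^{1/2}|\theta-t|^{-1/2}$, which is integrable. The other terms are smooth. This proves \eqref{nonlinear}.

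\medskip
\noindent{\it $\bullet$ Third step: Fixed point.} We now fix $C_0$, take $\mathsf r=\lambda^{-2C_0-10}$, and choose $K\geq4C_0+30$. By Proposition \ref{Prop-inverse} and \eqref{nonlinear}, the map $f\mapsto f-\mathcal M^{-1}\mathcal F(f)$ has Lipschitz constant at most $1/\lambda$ on the ball of radius $\mathsf r$. It sends $0$ to a point of norm $O(\mathsf r/\lambda)$. Hence it has a fixed point $f$, and $\Psi_f^\sharp$ is constant on every $\partial D_j^f$. The derivative in \eqref{ds} is positive, because $a_j\geq c/\lambda$. Since $\Psi_f^\sharp$ is $C^1$, so are the boundaries.

\medskip
\noindent{\it $\bullet$ Fourth step: Removal of the auxiliary term.} Every $\eta\in\mathcal S$ is divergence free. As $\Psi_f^\sharp$ is constant on each boundary, $\int\omega_f\,\eta\cdot\nabla\Psi_f^\sharp\,dA=0$. Subtracting \eqref{Noether} for $\omega_f$, we get
$$
\sum_l\sigma_f(\varphi_l)\int\omega_f\,\eta\cdot\nabla\varphi_l\,dA=0,\qquad\eta\in\mathcal S.
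$$
By \eqref{omegaf}, $\|\omega_f-\omega\|_{L^1}\le C\mathsf r$, so $\omega_f\rightharpoonup\mu$. Thus the integrals tend to $\ell_\eta(\varphi_l)$, and \eqref{phil} forces $\sigma_f(\varphi_l)=0$ for large $\lambda$. Therefore $\Psi_f^\sharp=\Psi_f$, and $\omega_\lambda=\omega_f$ is a relative equilibrium. The bounds on the Hausdorff distances hold for the approximate domains by Proposition \ref{Prop-approx}, and the boundaries have moved by $O(\mathsf r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-main}]
Hypothesis (H3) follows from Propositions \ref{Prop-nondeg-rot} and \ref{Prop-nondeg-tr}. The examples come from Propositions \ref{Prop-collinear} and \ref{Prop-dipole}. Dividing $\omega_\lambda$ by $\lambda$ gives patches of vorticity $\pm1$.
\end{proof}

\begin{rem}
To leading order, the width of $D_j$ at $z_j(\theta)$ is $2\e_j|z_j'|$, that is, $|\gamma_j|/\lambda$. Hence $\alpha_j\lambda$ counts the half wavelengths of Rayleigh's neutral wave along the layer. For the rotating segment, the zeros of $d_n^+$ correspond asymptotically to the bifurcation points of the Kirchhoff ellipses found in \cite{CCG,HM-Kirchhoff}.
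\end{rem}

\begin{rem}
Condition \eqref{gap} can be dropped if the circulations and the speed may change by a factor $1+O(1/\lambda)$. Indeed, every large $\lambda$ is within distance one of an admissible value $\lambda'$, and $(\lambda/\lambda')\omega_{\lambda'}$ is a relative equilibrium.
\end{rem}

\appendix
\section{Cauchy integrals and logarithmic potentials}\label{App}

We gather here some classical formulas. The first one is a form of the Plemelj formula that is valid up to the endpoints.

\begin{lem}\label{Lem-Cauchy}
Let $Z$ be holomorphic and injective near $[-1,1]$, let $z=Z\circ\cos$, and let $\rho$ be even and analytic on $\T$. There is an even analytic function $P$ such that, for small $\Im\tau<0$,
$$
\int_\T\frac{\rho(t)\,dt}{z(\tau)-z(t)}=P(\tau)+2\pi i\frac{\rho(\tau)}{z'(\tau)}.
$$
For real $\tau\notin\pi\Z$, $P(\tau)$ is the principal value of the integral. If $Z$ and $\rho$ depend analytically on parameters, so does $P$.
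\end{lem}
\begin{proof}
The function $g(\tau,t)=\rho(t)(\cos\tau-\cos t)/(z(\tau)-z(t))$ is holomorphic in $(\cos\tau,\cos t)$. Take
$$
P(\tau)=\int_\T\frac{g(\tau,t)-g(\tau,\tau)}{\cos\tau-\cos t}\,dt,
$$
and use that $\int_\T dt/(\cos\tau-\cos t)=2\pi/(i\sin\tau)$ for $\Im\tau<0$. The two sides of the arc at $z(\theta)$ correspond to $\tau=\pm\theta$. Hence $P(\theta)$ is the mean of the two boundary values, which is the principal value.
\end{proof}

Glauert's integral gives, for $n\geq1$,
\begin{equation}\label{Glauert}
\pv\int_\T\frac{\sin t\,\sin nt}{\cos\theta-\cos t}\,dt=2\pi\cos n\theta.
\end{equation}
For a bounded smooth domain $D$ and any $x\in\C$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{Pompeiu}
\int_D\frac{dA(y)}{x-y}=\frac1{2i}\oint_{\partial D}\frac{\overline y-\overline x}{x-y}\,dy.
\end{equation}
On the unit circle,
\begin{equation}\label{circle}
N(e^{i\theta}-e^{it})=-\frac1{2\pi}\sum_{n\geq1}\frac{\cos n(\theta-t)}n.
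\end{equation}
On the ellipse we have the factorization
\begin{equation}\label{factor}
\cos(\theta-i\e)-\cos(t-i\e)=\frac{e^\e}2(e^{i\theta}-e^{it})\big(1-e^{-2\e}e^{-i(\theta+t)}\big).
\end{equation}
Therefore, up to an additive constant,
\begin{equation}\label{ellipse}
N\big(\cos(\theta-i\e)-\cos(t-i\e)\big)=-\frac1{2\pi}\sum_{n\geq1}\frac{\cos n(\theta-t)+e^{-2n\e}\cos n(\theta+t)}n.
\end{equation}
Finally, for bounded $g$ supported in a fixed disc, the standard estimates for the Newtonian potential give
\begin{equation}\label{potential}
\|\nabla N*g\|_\infty\le C\|g\|_{L^1}^{1/2}\|g\|_\infty^{1/2},\qquad\|\nabla N*g\|_{C^{1/2}}\le C\|g\|_\infty.
\end{equation}

\end{document}
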